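\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\textbf{Sharp Hausdorff dimension of the singular free boundary in a Monge-Amp\`ere obstacle problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Monge-Amp\`ere obstacle problem
\[
\det D^2v=v^q\chi_{\{v>0\}},\quad v\ge 0\text{ convex},\quad 0\le q<n.
\]
Jin, Tu and Xiong showed that each flat piece of the free boundary has dimension less than $(n+q)/2$. We estimate the union of all the $k$-dimensional flat pieces. For $k\ge q+1$, its Hausdorff measure vanishes in dimension
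\[
n-k+\lceil q\rceil-\frac{2\theta}{1+\theta},\qquad \theta=\lceil q\rceil-q,
\]
and this dimension is attained by a solution whenever such pieces can occur. We also find the sharp dimension under any prescribed order of vanishing of $v$, and prove interior $W^{2,1}$ regularity when $q=0$.
\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, the set $\Omega\subset\R^n$ is open, bounded and convex, and $g$ is measurable with $0<\lambda\le g\le\Lambda$. Equations are understood in the Aleksandrov sense. The regularity of a convex solution of
\begin{equation}\label{eq:ma}
\det D^2w=g\quad\text{in }\Omega
\end{equation}
can break down along convex sets on which $w$ is affine, and there are two basic results on the size of these sets. Caffarelli \cite{C} proved that each of them has dimension less than $n/2$. Mooney \cite{M1} proved that the union of the $k$-dimensional ones is $\cH^{n-k}$-null. The second result implies the first, and it also controls uncountable families of flat pieces, which do occur \cite{M1,M2}. Hu \cite{Hu} has recently extended it to convex solutions of Hessian equations.

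This paper concerns the obstacle problem
\begin{equation}\label{eq:obs}
\det D^2v=g\,v^q\chi_{\{v>0\}}\quad\text{in }\Omega,\qquad v\ge0\text{ convex},
\end{equation}
where $q\in[0,n)$. Write $K=\{x\in\Omega:v(x)=0\}$ and $\Gamma=\Omega\cap\partial K$. The free boundary $\Gamma$ splits into the set $\Gamma_{sc}$ of exposed points of $K$ and the singular set $\Gamma_{nsc}=\Gamma\setminus\Gamma_{sc}$. For $q=0$ and positive boundary data, the regularity theory of $\Gamma$ is due to Savin \cite{S}, G\'alvez-Jim\'enez-Mira \cite{GJM} and Huang-Tang-Wang \cite{HTW}. Jin-Tu-Xiong \cite{JTX1} proved the regularity of $\Gamma_{sc}$ for general $q$. See \cite{HH,JMSTX} for later regularity and classification results.

The singular set was studied by Jin-Tu-Xiong in \cite{JTX2}. Their main theorem is the counterpart of Caffarelli's estimate. If $v\in C(\overline\Omega)$ is convex, non-negative and satisfies
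\begin{equation}\label{eq:sub}
\det D^2v\ge v^q\chi_{\{v>0\}}\quad\text{in }\Omega,
\end{equation}
then every convex set $E\subset\Gamma_{nsc}$ has $\dim E<(n+q)/2$. If moreover $v\le C|x-x_0|^s$ on $\partial\Omega$ for some $x_0\in\overline E\cap\partial\Omega$ and $s>1$, then
\begin{equation}\label{eq:jtx}
\dim E\le n-\frac{s(n-q)}2.
\end{equation}
These bounds concern one flat piece at a time. It is also shown in \cite{JTX2} that, for $q>0$, segments can fill a whole hypersurface in $\Gamma$, so Mooney's estimate does not carry over as it stands.

We determine the largest possible dimension of the union of the flat pieces. For an integer $1\le k\le n-1$ and a real number $s\ge1$, set
\begin{align*}
\Gamma_k&:=\bigcup\{E:\ E\subset\Gamma\text{ is convex and }\dim E=k\},\\
\Gamma_{k,s}&:=\{x\in\Gamma_k:\ v(y)=O(|y-x|^s)\text{ as }y\to x\}.
\end{align*}
Then $\Gamma_{nsc}\subset\Gamma_1$, and $\Gamma_{k,1}=\Gamma_k$ because $v$ is locally Lipschitz. The answer involves the function
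\[
\psi(\tau):=\lfloor\tau\rfloor+\frac{2\theta}{1+\theta},\qquad\theta=\tau-\lfloor\tau\rfloor,\quad\tau\ge0.
\]
It is continuous and strictly increasing, and $\psi(\tau)\ge\tau$ with equality only at the integers.

\begin{Theorem}[Hausdorff estimates for the flat strata]\label{thm:main}
Let $q\in[0,n)$, let $v\ge0$ be a convex function satisfying \eqref{eq:sub}, and let $1\le k\le n-1$.
\begin{itemize}
\item[(i)] If $k\ge q+1$, then
\[
\cH^{\,n-\psi(k-q)}(\Gamma_k)=0.
\]
\item[(ii)] Let $s\ge1$ and
\begin{equation}\label{eq:tau}
\tau:=k-n+s(n-q).
\end{equation}
If $1\le\tau\le n-k$, then $\Gamma_{k,s}$ has $\sigma$-finite $\cH^{\,n-\psi(\tau)}$ measure. If $\tau>n-k$, then $\Gamma_{k,s}$ is empty.
\end{itemize}
\end{Theorem}

The theorem applies to solutions of \eqref{eq:obs} after multiplication by a constant. Its last assertion is an interior form of \eqref{eq:jtx}, and Remark \ref{rem:recover} explains how both bounds of \cite{JTX2} follow. The exponents are attained for all values of the parameters.

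\begin{Theorem}\label{thm:sharp}
Let $q\in[0,n)$, $s\ge1$ and $1\le k\le n-1$. Suppose that the number $\tau$ in \eqref{eq:tau} is less than $n-k$, that is, $k<n-s(n-q)/2$. Then \eqref{eq:obs} with $g\equiv1$ and $\Omega=B_1$ has a solution such that $|K|>0$ and
\[
\dim_{\cH}\Gamma_{k,s}=n-\psi(\tau)\quad\text{if }\tau\ge1,\qquad
\cH^{n-1}(\Gamma_{k,s})>0\quad\text{if }\tau<1.
\]
In both cases this size is attained by a union of exposed faces of $K$ of dimension exactly $k$.
\end{Theorem}

In the remaining case $\tau=n-k$, the set $\Gamma_{k,s}$ is empty if $s=1$. If $s>1$, it is a disc of dimension $k=n-\psi(\tau)$ for the solutions in \cite[Theorem 1.2]{JTX2}. So $\sigma$-finiteness in (ii) cannot be replaced by vanishing in general. We do not decide whether the critical measure can be positive when $s>1$ and $1\le\tau<n-k$.

\begin{Remark}
Here are some special cases.
\begin{itemize}
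\item If $q=0$, then $\cH^{n-1}(\Gamma_{nsc})=0$, although $\Gamma_{nsc}$ can have dimension $n-1$ when $n\ge3$. Mooney's theorem does not apply to $v$ when $|K|>0$, since $\det D^2v$ vanishes on one side of $\Gamma$.
\item The linear guess $n-k+q$ is correct only for integer $q$. For $n=4$, $q=1/2$ and $k=2$, the largest dimension of $\Gamma_k$ is $7/3$, not $5/2$.
\item If $n=3$, $q=0$ and $v\in C^{1,\alpha}_{loc}(\Omega)$ with $0<\alpha\le1/3$, then $\dim_{\cH}\Gamma_{nsc}\le2/(1+3\alpha)$.
\end{itemize}
\end{Remark}

To prove Theorem \ref{thm:main}, we transfer the volume estimate of \cite{JTX1,JTX2} to the distance function of a convex subset of $K$. As in \cite{M1}, we then add a quadratic, which turns flat directions into faster decay of the volume of sections. Mooney's covering criterion (\cite[Theorem 3.1 and Remark 3.4]{M1}; see also \cite{Hu}) treats integer rates of decay. Proposition \ref{prop:cover} gives the sharp exponent for every real rate, by packing polar ellipsoids in the space of slopes. Counting caps of a convex body through their polars is an idea used in polytope approximation by Arya-Arya-da Fonseca-Mount \cite{AAFM}, and cap coverings go back to Ewald-Larman-Rogers \cite{ELR}.

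In Theorem \ref{thm:sharp} we follow \cite{M1} in taking boundary data that are independent of the flat variables and bend strongly on a Cantor set. The explicit Pogorelov-type subsolutions of \cite{M1,JTX2} are replaced by an induction on scales based on Aleksandrov's estimate.

We also prove two further properties:
\begin{itemize}
\item[(i)] Equality in \eqref{eq:jtx} is \emph{rigid}. When $1\le\dim E\le n-2$, it forces $K$ to lie in the affine hull of $E$, so the inequality is strict if $|K|>0$ (Proposition \ref{prop:rigid}).
\item[(ii)] Solutions of \eqref{eq:obs} with $q=0$ belong to $W^{2,1}_{loc}(\Omega)$ (Proposition \ref{prop:w21}). This is false for every $q>0$ by \cite[Proposition 2.8]{JTX2}.
\end{itemize}

Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}, in that order. The two further properties are proved in Section \ref{sec:further}.

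\section{Hausdorff estimates for the flat strata and examples}\label{sec:main}

We begin with three known facts.

\begin{Lemma}[Existence, Proposition 2.2 in \cite{JTX1}]\label{lem:exist}
If $G\in C(\overline\Omega)$ is convex and non-negative, then \eqref{eq:obs} has a solution $v\in C(\overline\Omega)$ with $v=G$ on $\partial\Omega$.
\end{Lemma}

\begin{Lemma}[Aleksandrov's estimate, Lemma 2.5 in \cite{M1}]\label{lem:alek}
If $O$ is a bounded convex open set and $u\in C(\overline O)$ is convex with $u=0$ on $\partial O$, then $\sup_O|u|^n\le C(n)\,|O|\,|\partial u(O)|$.
\end{Lemma}

\begin{Lemma}[Volume estimate, \cite{JTX1,JTX2}]\label{lem:vol}
Let $v>0$ be convex with $\det D^2v\ge v^q$ in a bounded convex open set $O$. If $0\le\ell\le v\le\ell+h$ in $O$ for an affine function $\ell$ and a constant $h>0$, then
\[
|O|\le C(n,q)\,h^{\frac{n-q}2}.
\]
\end{Lemma}

The case $\ell=0$ is \cite[Lemma 2.3]{JTX2}. The general case reduces to it as in the proof of \cite[Theorem 1.1]{JTX2}. For $0<\varepsilon<1$, the function $\tilde v=v-(1-\varepsilon)\ell$ satisfies $0<\tilde v\le v$, hence $\det D^2\tilde v\ge\tilde v^q$. Also $\tilde v\le h+\varepsilon\sup_O\ell$, and we let $\varepsilon\to0$.

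\subsection{Hausdorff estimates in Theorem \ref{thm:main}}

The main tool is a statement about convex functions that involves no equation.

\begin{Proposition}\label{prop:cover}
Let $u:\R^n\to\R$ be convex and $1$-Lipschitz, and let $A\subset B_R$, $\tau\in[0,n)$ and $\Theta>0$. Suppose that for each $x\in A$ there is $p_x\in\partial u(x)$ such that the sets
\[
T_t(x):=\{y\in\R^n:\ u(x+y)-u(x)-p_x\cdot y+|y|^2<t\}
\]
satisfy
\[
\limsup_{t\to0}\,t^{-\frac{n+\tau}2}|T_t(x)|<\Theta.
\]
Then $\cH^{\,n-\psi(\tau)}(A)\le C(n,\tau,R)\,\Theta^{\frac2{1+\theta}}$, where $\theta=\tau-\lfloor\tau\rfloor$.
\end{Proposition}

\begin{proof}
Put $J=\lfloor\tau\rfloor$, $N=n-J-1\ge0$ and $a=\frac{1-\theta}{1+\theta}\in(0,1]$. Then
\begin{equation}\label{eq:exponents}
1+a=\frac2{1+\theta},\qquad n-\psi(\tau)=N+a,\qquad\frac{n+\tau}2=\frac N2+J+\frac1{1+a}.
\end{equation}
Hausdorff outer measure is continuous along increasing unions of arbitrary sets. We may therefore assume that, for some $t_*\in(0,1)$, we have $|T_t(x)|\le\Theta t^{(n+\tau)/2}$ for all $x\in A$ and $t<t_*$. Fix such a $t$.

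\medskip
\noindent\textbf{Step 1: Ellipsoids.}
The set $T_t(x)$ is open and convex, and $B_{t/3}\subset T_t(x)\subset B_{\sqrt t}$. Translate its John ellipsoid to the origin and dilate it by $2n$. Since $0\in T_t(x)$, this gives a closed ellipsoid $\cE_x\supset T_t(x)$ centered at $0$, whose semi-axes and volume satisfy
\begin{equation}\label{eq:axes}
2n\sqrt t\ge d_1\ge\dots\ge d_n\ge t/3,\qquad|\cE_x|\le C\Theta t^{\frac{n+\tau}2}.
\end{equation}
Let $\|\cdot\|_x$ be the norm with unit ball $\cE_x$. Set $U=u+|\cdot|^2$ and $P_x=p_x+2x$. The convex function $y\mapsto U(x+y)-U(x)-P_x\cdot y$ is the one that defines $T_t(x)$. It is non-negative, vanishes at $0$, and is at least $t$ on $\partial\cE_x$. Hence
\begin{equation}\label{eq:cone}
U(x+y)-U(x)-P_x\cdot y\ge t(\|y\|_x-1)\quad\text{for all }y\in\R^n.
\end{equation}

\noindent\textbf{Step 2: Packing the slopes.}
Let $Q_x=P_x+\frac t2\cE_x^\circ$, where $\cE_x^\circ$ is the polar ellipsoid. By \eqref{eq:axes}, $Q_x\subset B_{2R+3}$ and
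\[
|Q_x|=c(n)\,t^n/|\cE_x|\ge c\,t^{n/2}.
\]
So there is a finite maximal disjoint family $\{Q_{x_i}\}$ with $x_i\in A$, and
\begin{equation}\label{eq:pack}
\sum_i\frac{t^n}{|\cE_{x_i}|}\le C.
\end{equation}
We claim that the sets $x_i+4\cE_{x_i}$ cover $A$. Given $x\in A$, choose $i$ with $Q_x\cap Q_{x_i}\ne\emptyset$ and put $y=x-x_i$. By the definition of the polar,
\[
(P_x-P_{x_i})\cdot y\le\frac t2\big(\|y\|_x+\|y\|_{x_i}\big).
\]
Adding \eqref{eq:cone} for the pairs $(x_i,y)$ and $(x,-y)$ gives
\[
(P_x-P_{x_i})\cdot y\ge t\big(\|y\|_x+\|y\|_{x_i}-2\big).
\]
Thus $\|y\|_x+\|y\|_{x_i}\le4$, which proves the claim.

\medskip
\noindent\textbf{Step 3: Covering one ellipsoid.}
Let $\cE=\cE_{x_i}$ and $\Pi=d_1\cdots d_N$, with $\Pi=1$ if $N=0$. We can cover $x_i+4\cE$ by at most $C\Pi d_{N+1}^{-N}$ cubes of side $d_{N+1}$. The sum of the $(N+a)$-th powers of their diameters is at most $C\Pi d_{N+1}^a$. By \eqref{eq:axes},
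\[
\Pi\le Ct^{N/2},\qquad\Pi d_{N+1}\le Ct^{-J}|\cE|,
\]
where the second inequality holds because the last $J$ semi-axes are at least $t/3$. Using \eqref{eq:axes} and \eqref{eq:exponents}, we obtain
\[
\Pi d_{N+1}^a=\Pi^{1-a}(\Pi d_{N+1})^a
\le C\,t^{\frac{N(1-a)}2-Ja}\,\frac{|\cE|^{1+a}}{|\cE|}
\le C\Theta^{1+a}\frac{t^n}{|\cE|}.
\]
Sum over $i$ and use \eqref{eq:pack}. All the cubes have diameter at most $C\sqrt t$, so letting $t\to0$ gives $\cH^{N+a}(A)\le C\Theta^{1+a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat both parts together, taking $s=1$ and $\tau=k-q$ in (i). It suffices to work in a ball $B=B_\rho(x_*)$ with $\overline{B_{3\rho}(x_*)}\subset\Omega$.

\medskip
\noindent\textbf{Step 1: Making the growth uniform.}
For integers $M\ge1$, let
\[
F_M:=\{x\in\overline B:\ v(x+y)\le M|y|^s\text{ for all }|y|\le\rho\}.
\]
This is a compact convex subset of $K$. Let $A_M$ be the union of the $k$-dimensional convex subsets of $\Gamma\cap F_M$. We claim that
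\begin{equation}\label{eq:union}
\Gamma_{k,s}\cap B\subset\bigcup_MA_M.
\end{equation}
A point $x\in\Gamma_{k,s}\cap B$ lies in a $k$-dimensional convex set $E\subset\Gamma\cap B$, and $v(x+y)\le C_x|y|^s$ for $|y|\le2\rho$. For $e\in E$ and $|y|\le\rho$, convexity gives
\begin{equation}\label{eq:mid}
v\Big(\frac{x+e}2+y\Big)\le\frac12v(x+2y)\le2^{s-1}C_x|y|^s.
\end{equation}
Thus $x\in\frac12(x+E)\subset\Gamma\cap F_M$ for large $M$, proving \eqref{eq:union}.

Fix $M$ with $A_M\ne\emptyset$ and let $u=\operatorname{dist}(\cdot,F_M)$. This function is convex and $1$-Lipschitz on $\R^n$, and
\begin{equation}\label{eq:vu}
v\le Mu^s\quad\text{on }\{u\le\rho\}\subset\Omega.
\end{equation}

\noindent\textbf{Step 2: Sections of $u$.}
Let $x\in A_M$, and let $E\subset\Gamma\cap F_M$ be a $k$-dimensional convex set containing $x$. A hyperplane supporting $K$ at a relative interior point of $E$ contains $E$. So we can choose orthonormal coordinates with
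\[
x=0,\qquad E\subset\{y_1=0\},\qquad K\subset\{y_1\le0\}.
\]
Then $u\ge\max\{y_1,0\}$, and therefore $p_x:=e_1/2\in\partial u(0)$. For $0<t<\rho/5$, let
\[
S_t:=\{y\in\R^n:\ u(y)-y_1/2<t\},
\]
and let $S_t'$ be its orthogonal projection onto $\{y_1=0\}$. On $S_t$ we have $u<2t$ and $|y_1|<2t$. Hence $S_t$ is bounded, $u<4t$ on $S_t'$, and $|S_t|\le4t\,\cH^{n-1}(S_t')$.

On the cylinder $(0,t)\times S_t'$ we have $0<v\le M(5t)^s$ by \eqref{eq:vu}. Lemma \ref{lem:vol} with $\ell=0$ gives
\begin{equation}\label{eq:bigO}
|S_t|\le Ct^{\frac{s(n-q)}2}.
\end{equation}
On the other hand, $S_t\supset\frac12(E+B_{t/2})$, so $|S_t|\ge c\,t^{n-k}$. It follows that $s(n-q)\le2(n-k)$, that is, $\tau\le n-k$. This proves the last assertion of (ii).

When $s=1$, we improve \eqref{eq:bigO} by using an extreme slope, as in \cite{M1,JTX2}. Let
\[
\mu:=\inf\{v(y)/y_1:\ y\in\Omega,\ y_1>0\}\ge0.
\]
Given $\varepsilon>0$, choose $\bar y\in\Omega$ with $\bar y_1>0$ and $v(\bar y)\le(\mu+\varepsilon)\bar y_1$. For $t<\varepsilon\bar y_1$, the point $y^t=\frac t{\varepsilon\bar y_1}\bar y$ satisfies
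\[
y^t_1=t/\varepsilon,\qquad v(y^t)-\mu y_1^t\le t.
\]
Let $O$ be the interior of the cone with base $S_t'$ and vertex $y^t$. In $O$ we have $v>0$ and, by convexity, $0\le\mu y_1\le v\le\mu y_1+4Mt$. Lemma \ref{lem:vol} gives
\[
\frac t{n\varepsilon}\,\cH^{n-1}(S_t')=|O|\le C(n,q)(4Mt)^{\frac{n-q}2}.
\]
Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:littleo}
|S_t|=o\big(t^{\frac{n-q}2}\big)\quad\text{as }t\to0,\quad\text{if }s=1.
\end{equation}

\noindent\textbf{Step 3: The flat directions.}
The set $T_t(x)$ of Proposition \ref{prop:cover} is contained in $S_t\cap B_{\sqrt t}$. For small $t$, the set $E\subset S_t$ contains at least $c_Et^{-k/2}$ points $z_i$ at mutual distances at least $2\sqrt t$. The sets $\frac12(z_i+T_t(x))$ are disjoint and lie in $S_t$, so
\[
|T_t(x)|\le C_E\,t^{k/2}|S_t|.
\]
Since $k+s(n-q)=n+\tau$, the estimates \eqref{eq:bigO} and \eqref{eq:littleo} show that
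\[
L(x):=\limsup_{t\to0}\,t^{-\frac{n+\tau}2}|T_t(x)|
\]
is finite for every $x\in A_M$, and is zero if $s=1$.

Proposition \ref{prop:cover}, applied to $\{x\in A_M:L(x)<\Theta\}$ for $\Theta=1,2,\dots$, shows that $A_M$ has $\sigma$-finite $\cH^{n-\psi(\tau)}$ measure. If $s=1$, we apply it to all of $A_M$ and let $\Theta\to0$, which shows that this measure is zero. The theorem now follows from \eqref{eq:union}.
\end{proof}

\begin{Remark}\label{rem:recover}
Let $E\subset\Gamma$ be convex with $\dim E=k\ge1$. If $k\ge(n+q)/2$, then $k-q\ge n-k\ge1$ and $n-\psi(k-q)\le k$. Part (i) would give $\cH^k(E)=0$, which is false. Hence $k<(n+q)/2$.

Suppose next that $v\in C(\overline\Omega)$ and $v\le C|\cdot-x_0|^s$ on $\partial\Omega$, where $x_0\in\overline E\cap\partial\Omega$. A relative interior point $x$ of $E$ lies strictly between $x_0$ and some $x'\in E$. The radial projection $P$ from $x'$ onto $\partial\Omega$ is Lipschitz near $x$, and $P(x)=x_0$. By convexity, $v(y)\le v(P(y))\le C'|y-x|^s$ near $x$. Thus $x\in\Gamma_{k,s}$, and part (ii) gives \eqref{eq:jtx}.
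\end{Remark}

\subsection{Examples}

Let $t_j=2^{-j}$ for $j\ge0$. The boundary data will be assembled from functions of one variable. By a \emph{profile} we mean a convex function $\phi:\R\to\R$ with $\phi(0)=0$, a compact set $A\ni0$, and a strictly decreasing sequence $b_j>0$ with the following property. At each $\bar y\in A$, the function $\phi$ has a supporting line $\ell$ such that
\begin{equation}\label{eq:profile}
\phi(y)\ge\ell(y)+b_j|y-\bar y|-t_j\quad\text{for all }y\in\R,\ j\ge0.
\end{equation}
The \emph{widths} of the profile are $\omega_j:=t_j/(b_j-b_{j+1})$.

\begin{Lemma}\label{lem:profiles}
There are profiles of each of the following types.
\begin{itemize}
\item[(a)] $A=[-1,1]$ and $\omega_j\le Ct_j^{1/2}$.
\item[(b)] $A=\{0\}$ and $\omega_j\le(j+2)^2t_j$.
\item[(c)] For any given $a\in(0,1]$: $\dim_{\cH}(A\cap[0,\delta])\ge a$ for every $\delta>0$, and $\omega_j\le C(j+2)^{-3n}t_j^{1/(1+a)}$.
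\end{itemize}
\end{Lemma}

\begin{proof}
For (a), take $\phi=y^2$ and $b_j=t_j^{1/2}$. For (b), take $\phi=2|y|$, $\ell=0$ and $b_j=1+\frac1{j+1}$.

For (c), note that the increments of the sequence $ai-\sqrt i$ eventually lie in $(0,1)$. So there is a set $I$ of positive integers with
\[
N_i:=\#(I\cap[1,i])=ai-\sqrt i+O(1).
\]
Let
\[
A:=\Big\{\sum_{i\in I}\epsilon_i2^{-i}:\ \epsilon_i\in\{0,1\}\Big\}.
\]
Choosing the digits independently and uniformly defines a probability measure on $A$. It gives positive mass to each $[0,\delta]$, and mass at most $3\cdot2^{-N_i}$ to any interval of length $2^{-i}$. The mass distribution principle gives the dimension bound. Since $A$ is covered by $2^{N_i}$ intervals of length $2^{-i}$, we also have
\begin{equation}\label{eq:nbhd}
|A+[-r,r]|\le Cr^{1-a}\,2^{-\sqrt{\log_2(1/r)}}\quad\text{for }0<r\le1.
\end{equation}

Fix $j_0\ge2$ so large that $2^{-a/(1+a)}(1+1/j_0)^{3n}<1$, and put
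\[
r_j=(j+j_0)^{-3n}t_j^{1/(1+a)},\qquad b_j=t_j/r_j.
\]
Then $\sup_jb_{j+1}/b_j<1$, so $\omega_j\le Cr_j$, as required. Let
\[
f:=\sum_{j\ge0}2t_jr_j^{-2}\chi_{A+[-r_j,r_j]}.
\]
By \eqref{eq:nbhd} and $r_j\le2^{-j/2}$,
\[
\int_\R f\le C\sum_{j\ge0}(j+j_0)^{3n(1+a)}\,2^{-\sqrt{j/2}}<\infty.
\]
Define $\phi$ by $\phi''=f$ and $\phi(0)=\phi'(0)=0$. Let $\ell$ be its tangent line at $\bar y\in A$. Since $f\ge2t_jr_j^{-2}$ on $[\bar y-r_j,\bar y+r_j]$, we have $\phi-\ell\ge t_j$ at $\bar y\pm r_j$. Convexity gives \eqref{eq:profile} for $|y-\bar y|\ge r_j$. For $|y-\bar y|\le r_j$, it follows from $\phi\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $x=(x_1,y,z)\in\R\times\R^m\times\R^k$, where $m=n-k-1\ge0$. Empty sums are $0$ and empty products are $1$.

\medskip
\noindent\textbf{Step 1: The boundary data.}
For $i=1,\dots,m$, choose a profile $(\phi_i,A_i,b_{i,j})$, with widths $\omega_{i,j}$, as follows.
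\begin{itemize}
\item If $\tau<1$, all of them are of type (a).
\item If $\tau\ge1$, let $J=\lfloor\tau\rfloor$, $\theta=\tau-J$ and $a=\frac{1-\theta}{1+\theta}$. Since $\tau<n-k$, we have $1\le J\le m$. Take $m-J$ profiles of type (a), $J-1$ of type (b), and one of type (c).
\end{itemize}
In both cases,
\begin{equation}\label{eq:widths}
t_j\prod_{i=1}^m\omega_{i,j}\le C(j+2)^{-n-2}\,t_j^{\frac{s(n-q)}2}.
\end{equation}
To check this, note that $s(n-q)=m+1+\tau$. In the first case the power of $t_j$ on the left is $1+\frac m2>\frac{m+1+\tau}2$. In the second it is
\[
1+\frac{m-J}2+(J-1)+\frac{1+\theta}2=\frac{m+1+\tau}2,
\]
and the power of $j+2$ is $2(J-1)-3n\le-n-2$.

Let $\phi(y)=\sum_i\phi_i(y_i)$ and $A=A_1\times\dots\times A_m$. For a large constant $M$ to be chosen, let
\[
G(x):=M\max\{x_1+\phi(y),0\}^s.
\]
Let $v$ be the solution in $B_1$, with $g\equiv1$ and boundary values $G$, given by Lemma \ref{lem:exist}. Since $G$ is independent of $z$, the convexity of $v$ along lines in a $z$-direction gives
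\begin{equation}\label{eq:upper}
0\le v\le G\quad\text{in }B_1.
\end{equation}
In particular $|K|>0$, because $\phi(0)=0$.

\medskip
\noindent\textbf{Step 2: A lower bound at every scale.}
Fix $\bar y\in A$, and let $\ell_i$ be the supporting line of $\phi_i$ at $\bar y_i$ from \eqref{eq:profile}. Put
\[
\xi(x)=x_1+\sum_i\ell_i(y_i),\qquad
\Phi_j(x)=\xi(x)+\sum_ib_{i,j}|y_i-\bar y_i|,
\]
and $\kappa_j=\frac M2\big(1+\frac1{j+1}\big)t_j^{s-1}$. Then
\begin{equation}\label{eq:kappa}
\frac M2t_j^{s-1}\le\kappa_j\le Mt_j^{s-1},\qquad 1-\frac{\kappa_{j+1}}{\kappa_j}\ge\frac1{(j+2)^2}.
\end{equation}
We have $\max\{r,0\}^s\ge t^{s-1}\max\{r-t,0\}$ for $r\in\R$ and $t>0$. Also $x_1+\phi(y)\ge\Phi_j-mt_j$ by \eqref{eq:profile}. Therefore
\begin{equation}\label{eq:Glower}
G\ge\kappa_j(\Phi_j-nt_j)\quad\text{for all }j\ge0.
\end{equation}
Fix $R\ge n+1$, independent of $M$ and $\bar y$, such that $\Phi_0\le R$ in $B_1$. We claim that, if $M$ is large,
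\begin{equation}\label{eq:induction}
v\ge\kappa_j(\Phi_j-Rt_j)\quad\text{in }B_1,\quad\text{for all }j\ge0.
\end{equation}
The constants $C$ below do not depend on $M$, $j$ or $\bar y$.

For $j=0$, the claim holds because $v\ge0$. Assume it for some $j$. For any choice of signs $\sigma_i=\pm1$, define the affine functions
\[
\zeta=\xi+\sum_i\sigma_ib_{i,j+1}(y_i-\bar y_i),\qquad L=\kappa_{j+1}(\zeta-nt_{j+1}).
\]
The maximum of $\zeta$ over the signs is $\Phi_{j+1}$. So the claim for $j+1$ follows if we prove
\begin{equation}\label{eq:goal}
L-v\le\kappa_{j+1}t_{j+1}\quad\text{in }B_1.
\end{equation}
We may assume that the convex open set $O=\{x\in B_1:v<L\}$ is nonempty. By \eqref{eq:Glower}, $L\le v$ on $\partial B_1$, so $v=L$ on all of $\partial O$. In $O$ we have $\zeta>0$, since $v\ge0$. The induction hypothesis gives
\[
\kappa_j\Big(\zeta+\sum_i(b_{i,j}-b_{i,j+1})|y_i-\bar y_i|-Rt_j\Big)\le v<\kappa_{j+1}\zeta\quad\text{in }O.
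\]
Dividing by $\kappa_j$ and using \eqref{eq:kappa}, we find that in $O$,
\[
0<\zeta<R(j+2)^2t_j,\qquad|y_i-\bar y_i|<R\,\omega_{i,j},\qquad v\le RM(j+2)^2t_j^s.
\]
The map $x\mapsto(\zeta,y,z)$ preserves volume, and $|z|<1$. Hence \eqref{eq:widths} yields
\[
|O|\le C(j+2)^{-n}\,t_j^{\frac{s(n-q)}2}.
\]
By Lemma \ref{lem:alek} and the equation,
\[
\sup_O(L-v)^n\le C|O|^2\big(RM(j+2)^2t_j^s\big)^q
\le CM^q(j+2)^{2q-2n}t_j^{sn}\le CM^qt_j^{sn}.
\]
Thus $L-v\le CM^{q/n}t_j^s$, while $\kappa_{j+1}t_{j+1}\ge2^{-1-s}Mt_j^s$. Since $q<n$, one large choice of $M$ gives \eqref{eq:goal} for all $j$ and $\bar y$. This proves \eqref{eq:induction}.

\medskip
\noindent\textbf{Step 3: The faces.}
By \eqref{eq:induction}, $\Phi_j\le Rt_j$ on $K$ for every $j$. Hence $K\subset\{\xi\le0\}$. On $K\cap\{\xi=0\}$, we also get $|y_i-\bar y_i|\le Rt_j/b_{i,j}\le R\,\omega_{i,j}\to0$, so $y=\bar y$ there. Together with \eqref{eq:upper}, this shows that
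\[
K\cap\{\xi=0\}=E_{\bar y}:=\{(-\phi(\bar y),\bar y,z):z\in\R^k\}\cap B_1.
\]
For $\bar y\in A$ near $0$, the set $E_{\bar y}$ is therefore a $k$-dimensional exposed face of $K$. The function $x_1+\phi(y)$ is Lipschitz in $B_1$ and vanishes on $E_{\bar y}$, so $E_{\bar y}\subset\Gamma_{k,s}$ by \eqref{eq:upper}.

For small $\delta>0$, the union of these faces contains a bi-Lipschitz image of $(A\cap[-\delta,\delta]^m)\times[-\delta,\delta]^k$. If $\tau<1$, this set has positive $\cH^{n-1}$ measure. If $\tau\ge1$, its dimension is at least
\[
(m-J)+a+k=n-J-\frac{2\theta}{1+\theta}=n-\psi(\tau).
\]
The reverse inequality for $\dim_{\cH}\Gamma_{k,s}$ is given by Theorem \ref{thm:main}.
\end{proof}

\section{Rigidity and $W^{2,1}$ regularity}\label{sec:further}

\subsection{Rigidity in the equality case}

In the examples of \cite[Theorem 1.2]{JTX2} that give equality in \eqref{eq:jtx}, the flat piece is the whole coincidence set. In codimension at least two, the coincidence set can never have larger dimension. By Remark \ref{rem:recover}, the growth hypothesis below follows from the boundary hypothesis of \eqref{eq:jtx}.

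\begin{Proposition}\label{prop:rigid}
Let $v\ge0$ be a convex function satisfying \eqref{eq:sub}. Let $E\subset\Gamma$ be convex, with $v(y)=O(|y-x|^s)$ at some $x\in E$. If $k=\dim E$ satisfies
\[
1\le k\le n-2,\qquad k=n-\frac{s(n-q)}2,
\]
then $K$ is contained in the affine hull of $E$.
\end{Proposition}

\begin{proof}
By the argument for \eqref{eq:mid}, we may assume that $x=0$ is a relative interior point of $E$. Let $V$ be the span of $E$, and consider the convex cone
\[
\mathcal C:=\{e\in V^\perp:\ re\in K\text{ for some }r>0\}.
\]
Suppose $y=y'+y''\in K$, with $y'\in V^\perp$ and $y''\in V$. For small $r>0$, the point $ry'/2$ is the midpoint of $ry\in K$ and $-ry''\in E$. Thus $K\subset\mathcal C+V$, and it suffices to show that $\mathcal C=\{0\}$.

Suppose not. An outer normal of $K$ at $0$ lies in $V^\perp$, so $\overline{\mathcal C}\ne V^\perp$. Since $\dim V^\perp\ge2$, the boundary of $\overline{\mathcal C}$ in $V^\perp$ contains a unit vector $e$. Let $\nu\in V^\perp$ be a unit outer normal of $\overline{\mathcal C}$ at $e$. Then $\nu\cdot e=0$ and $K\subset\{\nu\cdot y\le0\}$.

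Given $\varepsilon>0$, choose a unit vector $e'\in\mathcal C$ with $\nu\cdot e'\ge-\varepsilon$. For small $t$, the segment $I$ from $0$ to $te'/\varepsilon$ lies in $K$. The convex open set
\[
O=\tfrac13\big(E+I+B_t(2t\nu)\big)
\]
lies in $\Omega\cap\{\nu\cdot y>0\}$, and $0<v\le Ct^s$ in $O$ by convexity. Lemma \ref{lem:vol} gives
\[
c\,\varepsilon^{-1}t^{n-k}\le|O|\le Ct^{\frac{s(n-q)}2}=Ct^{n-k},
\]
with $c$ and $C$ independent of $\varepsilon$ and $t$. This is impossible for small $\varepsilon$.
\end{proof}

\subsection{$W^{2,1}$ regularity for $q=0$}

We use two known results. First, a convex solution of \eqref{eq:ma} belongs to $W^{2,1}_{loc}$, whether or not it is strictly convex \cite[Theorem 1.2]{M1}. Second, a solution of \eqref{eq:obs} is $C^1$ near each point of $\Gamma_{sc}$ (\cite{JTX1}; see \cite[Proposition 2.4]{JTX2}).

\begin{Proposition}\label{prop:w21}
Every solution of \eqref{eq:obs} with $q=0$ belongs to $W^{2,1}_{loc}(\Omega)$.
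\end{Proposition}

\begin{proof}
The distributional Hessian of $v$ is a measure whose entries are dominated by $\Delta v$. It vanishes in the interior of $K$, and it is absolutely continuous in $\{v>0\}$ by the first result. It remains to show that $\Delta v(\Gamma)=0$.

For $x\in\Gamma$ and small $r$, testing against a cutoff function gives
\[
\Delta v(B_r(x))\le C(n)\,r^{n-2}\sup_{B_{2r}(x)}v.
\]
The right side is $O(r^{n-1})$, locally uniformly in $x$. Since $\cH^{n-1}(\Gamma_{nsc})=0$ by Theorem \ref{thm:main}(i) with $k=1$, we get $\Delta v(\Gamma_{nsc})=0$.

At $x\in\Gamma_{sc}$ we have $Dv(x)=0$ by the second result, so the right side is $o(r^{n-1})$. Since $K$ is bounded and convex, $\cH^{n-1}(\Gamma_{sc})<\infty$. The standard density comparison with Hausdorff measure then gives $\Delta v(\Gamma_{sc})=0$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount, \emph{Optimal bound on the combinatorial complexity of approximating polytopes}, arXiv:1910.14459.

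\bibitem{C} L. A. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations \textbf{18} (1993), 1213--1217.

\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, \emph{A classification of isolated singularities of elliptic Monge-Amp\`ere equations in dimension two}, Comm. Pure Appl. Math. \textbf{68} (2015), 2085--2107.

\bibitem{HH} H. Han and G. Huang, \emph{Regularity of free boundary for Monge-Amp\`ere obstacle problem up to the boundary}, arXiv:2610.08351.

\bibitem{Hu} X. Hu, \emph{Sharp Hausdorff bounds for the interior singular set of convex $k$-Hessian solutions}, arXiv:2607.28988.

\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, \emph{Regularity of free boundary for the Monge-Amp\`ere obstacle problem}, Duke Math. J. \textbf{173} (2024), 2259--2313.

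\bibitem{JMSTX} T. Jin, C. Mooney, A. Sen, X. Tu and J. Xiong, \emph{Monotonicity, regularity and classification for the Monge-Amp\`ere obstacle problem}, arXiv:2611.29855.

\bibitem{JTX1} T. Jin, X. Tu and J. Xiong, \emph{Regularity and classification of the free boundary for a Monge-Amp\`ere obstacle problem}, arXiv:2504.21253.

\bibitem{JTX2} T. Jin, X. Tu and J. Xiong, \emph{On the singular set of the free boundary for a Monge-Amp\`ere obstacle problem}, arXiv:2506.08387.

\bibitem{M1} C. Mooney, \emph{Partial regularity for singular solutions to the Monge-Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{68} (2015), 1066--1084.

\bibitem{M2} C. Mooney, \emph{$W^{2,1}$ estimate for singular solutions to the Monge-Amp\`ere equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 1283--1303.

\bibitem{S} O. Savin, \emph{The obstacle problem for Monge Ampere equation}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 303--320.

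\end{thebibliography}

\end{document}
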